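# Hamiltonian Theory of Multi-parameter Perturbation Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Expanding the solutions of an evolution equation in several small parameters and truncating the expansion gives a perturbation equation. It is the original equation with values in a finite-dimensional commutative algebra $A$. Hamiltonian structures are known to survive when $A$ is a Frobenius algebra. We prove a sharp converse for dispersive Hamiltonian systems in any number of space dimensions: the perturbation equation has a nondegenerate local Hamiltonian structure if and only if $A$ is Frobenius or the original system is linearized by a formal local change of variables. For scalar equations nondegeneracy is not needed, and in the non-linearizable case all operators preserved by the perturbation equation are determined by those of the original equation. In particular, the KdV equation coupled to two copies of its linearization is not Hamiltonian. The KdV and MKdV hierarchies, the NLS equation and the KP equation are worked out.

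## 1 Introduction

Soliton equations describe physical waves only approximately, so one needs to know how they respond to small disturbances. One may disturb the equation, or keep the equation and disturb a solution. The second procedure gives a triangular system for the coefficients of the disturbance, called a perturbation equation. The basic question is which integrable structures this system inherits.

Tamizhmani and Lakshmanan [2] studied this question for the KdV equation. Ma and Fuchssteiner [1] treated a general equation $u_t=K(u)$ and the series $\sum_{i=0}^N\varepsilon^i\eta_i$. They showed that hereditary, Hamiltonian and symplectic operators, symmetries and Lax pairs all pass to the perturbation equation, and they asked for more general couplings by perturbation. Ma [3] added multiple scales. It is now known that the algebra $\mathbb R[\varepsilon]/(\varepsilon^{N+1})$ behind [1] may be replaced by any commutative Frobenius algebra. Shurygin [5] did this for Poisson manifolds, in the setting of Morimoto's lifts [4], and Strachan and Zuo [6] did it for integrable hierarchies. Most recently Carlet, Makris and Shadrin [8], extending [7], proved that the Frobenius lift preserves the Schouten bracket of local polyvector fields. Nondegenerate invariant forms are also required in the Balinskii–Novikov brackets [9] and in the variational identity of Ma and Chen [10].

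These results say nothing about Hamiltonian operators outside the construction being used. They also leave out the most common expansions in several parameters, those truncated at a given total degree. The simplest one, $u+\varepsilon_1v+\varepsilon_2w$, gives

$$u_t=K(u),\qquad v_t=K'(u)[v],\qquad w_t=K'(u)[w]. \tag{1.1}$$

Whether (1.1) is Hamiltonian, for instance when $K$ is the KdV flow, has been posed as an open question by Ma and co-workers (see [11, 12]). We know of no earlier answer.

In this paper we find a necessary and sufficient condition that covers every truncation. Apart from linearizable equations, the Frobenius condition is forced by the dynamics. We use the symbolic method [13, 14], resonance arguments of Poincaré and Zakharov–Schulman type [15], and in Section 4.1 the leading-coefficient analysis of the symmetry approach [16]. The new step is a divisibility argument (Lemmas 3.3 and 3.4). It turns a Hamiltonian operator of a non-Frobenius perturbation equation into a local linearizing transformation.

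We first fix the notation. Let $x\in\mathbb R^p$ and $u\in V=\mathbb R^q$. A *local* function, vector field or operator is a formal series $X=\sum_{n\ge0}X_n$. Here $X_n$ is homogeneous of degree $n$ in $u$, and is a differential polynomial, or a matrix differential operator with differential polynomial coefficients. There is no explicit dependence on $x$ or $t$, and the order of $X_n$ may grow with $n$. The class contains the Taylor series at $u=0$ of all smooth translation-invariant local objects, so non-existence results in it apply to those objects as well.

Functionals are local functions modulo divergences. We write $X'[S]$ for the Gateaux derivative, $\dagger$ for the formal adjoint, and $\langle\alpha,S\rangle=\int\alpha^TS\,dx$. All equations considered satisfy $K(0)=0$, so that

$$u_t=K(u)=\Omega(\partial)u+K_2(u)+K_3(u)+\cdots, \tag{1.2}$$

where $\Omega(\xi)$ is a polynomial matrix.

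**Definition 1.1.** A skew-symmetric operator $J$ is *Hamiltonian* if
$$\langle\alpha,J'[J\beta]\gamma\rangle+\text{cycle}(\alpha,\beta,\gamma)=0$$
for all test covectors. Two such operators are *compatible* if their sum is Hamiltonian. A *Hamiltonian structure* of (1.2) is a representation $K=J\,\delta H/\delta u$ with $J$ Hamiltonian. It is *nondegenerate* if the symbol $J_0(\xi)$ of $J$ at $u=0$ has $\det J_0(\xi)\not\equiv0$.

**Definition 1.2.** An operator $P$ from covectors to vectors, not necessarily skew-symmetric, is *invariant* if
$$L_KP:=P'[K]-K'P-PK'^\dagger=0 .$$
The space of local invariant operators is denoted by $\mathcal I(K)$.

We use two standard facts [17, Ch. 7], both valid degree by degree for formal series. First, the operator of a Hamiltonian structure is invariant. Second, a local change of variables $u=\varphi(z)=z+F_2(z)+F_3(z)+\cdots$ preserves Hamiltonian structures and invariance, with $P$ transformed into $\varphi'^{-1}P(\varphi'^{-1})^\dagger$. Such a change is invertible in the local class, and it alters neither $\Omega$ nor $P_0$.

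**Definition 1.3.** Equation (1.2) is *dispersive* if no affine function of $\xi$, with complex coefficients, is an eigenvalue of $\Omega(\xi)$ for all $\xi$. For $q=1$ this means $\deg\Omega\ge2$. The equation is *linearizable* if a local change of variables takes it to $z_t=\Omega(\partial)z$.

For a dispersive equation, a Hamiltonian structure is automatically nondegenerate when $H$ has no linear term. Indeed, $J_0(\xi)$ is then a left factor of $\Omega(\xi)$, and $\det\Omega\not\equiv0$.

**Definition 1.4.** Let $A$ be a finite-dimensional commutative associative real algebra with unit. The *perturbation equation over $A$* is

$$\hat u_t=\hat K(\hat u):=K(\hat u),\qquad \hat u\in A\otimes V, \tag{1.3}$$

regarded as a system of $q\dim A$ real equations. The algebra is *Frobenius* if there is $\omega\in A^*$ such that the form $\omega(ab)$ is nondegenerate.

The equations of [1] correspond to $A=\mathbb R[\varepsilon]/(\varepsilon^{N+1})$. System (1.1) corresponds to $A=\mathbb R[\varepsilon_1,\varepsilon_2]/(\varepsilon_1,\varepsilon_2)^2$.

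The paper is organized as follows. Section 2 constructs Hamiltonian operators over an arbitrary algebra. Section 3 proves the main theorems. Section 4 applies them to integrable equations and extends them there to non-local operators. Section 5 contains concluding remarks.

## 2 Hamiltonian operators by perturbation

**Lemma 2.1.** *An identity between local objects and test functions, holding exactly or modulo divergences, remains valid when $u$ and the test functions take values in $A$. Moreover $\hat K'=K'(\hat u)$, with the coefficients acting by multiplication in $A$.*

**Proof:** Substitution of $A$-valued functions is a homomorphism of commutative differential algebras. By the Leibniz rule it commutes with Gateaux derivatives. Apply this in each degree. ∎

Thus symmetries, conservation laws, Lax pairs and changes of variables pass to (1.3) for every $A$. So do recursion operators, read as pseudo-differential series.

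An operator $P$ for (1.3) maps $A^*\otimes V$-valued covectors to $A\otimes V$-valued vectors. We regard it as a $q\times q$ matrix operator with coefficients in $A\otimes A$. Composing $P$ on the left with multiplication by $a$ multiplies it by $a\otimes1$. Composing it on the right with the transposed map multiplies it by $1\otimes a$. Hence

$$L_{\hat K}P=P'[\hat K]-\bigl(K'(\hat u)\otimes1\bigr)P-P\bigl(1\otimes K'^\dagger(\hat u)\bigr). \tag{2.1}$$

Put

$$\Delta_a=a\otimes1-1\otimes a,\qquad \mathcal C=\{c\in A\otimes A:\ \Delta_ac=0\ \text{for all } a\in A\}.$$

Make $A^*$ an $A$-module by $(a\lambda)(b)=\lambda(ab)$. For $c\in A\otimes A$ define $\phi_c:A^*\to A$ by $\phi_c(\lambda)=(\mathrm{id}\otimes\lambda)c$. Then $c\in\mathcal C$ exactly when $\phi_c$ is $A$-linear. Therefore

$$\mathfrak t=\sum_{c\in\mathcal C}\phi_c(A^*)$$

is an ideal, and $\mathcal C\subset\mathfrak t\otimes A$. This ideal is known as the trace of the canonical module, and the next lemma is classical (see [18]).

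**Lemma 2.2.** *We have $\mathfrak t=A$ if and only if $A$ is Frobenius. In that case there is a symmetric $c\in\mathcal C$ with $\phi_c$ bijective and $\phi_c(\omega)=1$, and $\mathcal C=(A\otimes1)c$.*

**Proof:** If $A$ is Frobenius, $a\mapsto a\omega$ is a symmetric $A$-linear bijection $A\to A^*$. Its inverse is $\phi_c$ for a symmetric $c\in\mathcal C$. Any $A$-linear map $A^*\to A$ is determined by its value at $\omega$, so $\mathcal C=(A\otimes1)c$.

Conversely, let $\mathfrak t=A$. The algebra is a finite product of local algebras, and both properties can be checked factor by factor. So assume that $A$ is local. Some $\phi_c$ has image outside the maximal ideal. It is then onto, and hence bijective. For $\omega=\phi_c^{-1}(1)$, the equality $a\omega=0$ implies $a=0$. ∎

For $c\in\mathcal C$ and an operator $Q$ of the original equation, write $cQ(\hat u)=Q(\hat u)\circ\phi_c$. This is the product of $c$ with $Q(\hat u)\otimes1$, or equally with $1\otimes Q(\hat u)$. For Frobenius algebras the following construction is that of [1, 5, 6, 8].

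**Theorem 2.1.** *Let $A$ be arbitrary.*

1. *If $c\in\mathcal C$ and $Q\in\mathcal I(K)$, then $cQ(\hat u)\in\mathcal I(\hat K)$.*
2. *If $J^1,\dots,J^s$ are pairwise compatible Hamiltonian operators and $c_1,\dots,c_s\in\mathcal C$ are symmetric, then $\hat J=\sum_ic_iJ^i(\hat u)$ is Hamiltonian.*
3. *If $K=J\,\delta H/\delta u$, $c\in\mathcal C$ and $\lambda\in A^*$, then*
$$cJ(\hat u)\,\frac{\delta}{\delta\hat u}\lambda\bigl(H(\hat u)\bigr)=\phi_c(\lambda)\,K(\hat u).$$

**Proof:** The two actions of $A$ agree on $\mathcal C$. So (2.1) and Lemma 2.1 give $L_{\hat K}(cQ(\hat u))=c\,(L_KQ)(\hat u)$, which proves 1.

For 2 it suffices to take $\alpha=\lambda f$, $\beta=\mu g$, $\gamma=\nu h$, with $\lambda,\mu,\nu\in A^*$ and real vector test functions $f,g,h$. The functional
$$b\mapsto\lambda\bigl(b\,\phi_{c_i}(\mu)\bigr)=(\lambda\otimes\mu)\bigl((b\otimes1)c_i\bigr)$$
is symmetric in $\lambda,\mu$, because $c_i$ is symmetric and lies in $\mathcal C$. Hence $\hat J$ inherits skew-symmetry from the $J^i$. For the same reason
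$$\tau_{ij}(b)=\lambda\bigl(b\,\phi_{c_i}(\mu)\,\phi_{c_j}(\nu)\bigr)$$
is symmetric in $\lambda,\mu$ and in $\lambda,\nu$. It is therefore totally symmetric, and $\tau_{ij}=\tau_{ji}$. Consequently
$$\langle\alpha,\hat J'[\hat J\beta]\gamma\rangle+\text{cycle}=\frac12\sum_{i,j}\int\tau_{ij}\Bigl(f^T\bigl((J^j)'[J^ig]+(J^i)'[J^jg]\bigr)h+\text{cycle}(f,g,h)\Bigr)dx,$$
with all operators evaluated at $\hat u$. By compatibility and Lemma 2.1 the argument of $\tau_{ij}$ is a divergence.

Finally, the variational derivative of $\lambda(H(\hat u))$ is $(\delta H/\delta u)(\hat u)\,\lambda$. Statement 3 follows from the $A$-linearity of $\phi_c$. ∎

## 3 Hamiltonian properties of the perturbation equations

We pass to symbols. Polarize $K_n$ to a symmetric $n$-linear expression, and evaluate it on $e^{k_1\cdot x}v_1,\dots,e^{k_n\cdot x}v_n$ with $v_i\in V$. The result is
$$e^{\sigma\cdot x}K_n(k_1,\dots,k_n)(v_1,\dots,v_n),\qquad \sigma=k_1+\dots+k_n .$$
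The symbol $K_n(k)$ is polynomial in $k$ and is invariant under simultaneous permutations of the $k_i$ and $v_i$. Every polynomial symbol with this symmetry comes from a local vector field.

In the same way, an operator $P_n$ applied to a covector $e^{\xi\cdot x}\alpha$ has a polynomial symbol $P_n(k;\xi)$. It is an $n$-linear map from $V$ to $q\times q$ matrices.

Let $\Omega_k$ be the operator on $V^{\otimes n}$ that is the sum over $i$ of $\Omega(k_i)$ acting on the $i$-th factor. With $K_1=\Omega(\partial)u$, the expressions $F'[K_1]-K_1'[F]$ and $L_{K_1}T$ have the symbols

$$\mathcal V_nF=F\circ\Omega_k-\Omega(\sigma)F,\qquad \mathcal W_nT=T\circ\Omega_k-\Omega(\sigma+\xi)T-T\,\Omega(-\xi)^T. \tag{3.1}$$

Throughout this section (1.2) is dispersive. Then (1.3) is dispersive too, since its linear part is $1\otimes\Omega$.

**Lemma 3.1.** *The maps $\mathcal V_n$ $(n\ge2)$ and $\mathcal W_n$ $(n\ge1)$ are invertible over the field of rational functions. In particular, an invariant operator with $P_0=0$ is zero.*

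**Proof:** Outside an algebraic hypersurface in $\mathbb C^p$, the eigenvalues $\theta_j(\xi)$ of $\Omega(\xi)$ are locally holomorphic. Work in a small polydisc on which all arguments of $\Omega$ in (3.1) avoid this hypersurface. The terms in (3.1) act on different tensor factors. So the eigenvalues of $\mathcal V_n$ and $\mathcal W_n$ are, respectively,
$$\sum_i\theta_{j_i}(k_i)-\theta_l(\sigma)\qquad\text{and}\qquad\sum_i\theta_{j_i}(k_i)-\theta_l(\sigma+\xi)-\theta_m(-\xi).$$
If a determinant vanishes identically, so does one of these functions. Take mixed second derivatives in $k_1,k_2$ in the first case, and in $k_1,\xi$ in the second. This shows that the Hessian of $\theta_l$ vanishes. Thus $\theta_l$ is affine, contrary to Definition 1.3.

If $P\ne0$ is invariant and $P_0=0$, its lowest nonzero term $P_n$ satisfies $\mathcal W_nP_n=0$. This is impossible. ∎

**Lemma 3.2.** *Equation (1.2) is not linearizable if and only if a local change of variables brings it to the form*

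$$K=K_1+K_n+K_{n+1}+\cdots,\qquad n\ge2, \tag{3.2}$$

*where the rational symbol $F=\mathcal V_n^{-1}K_n$ is not polynomial.*

**Proof:** Let $K=K_1+K_n+\cdots$. The symbol $F$ is symmetric, because $\mathcal V_n$ commutes with permutations. If $F$ is polynomial, the change $u=z+F(z)$ replaces $K_n$ by $K_n-\mathcal V_nF=0$ and leaves lower degrees unchanged. Repeat this step. Either we reach (3.2), or the successive changes converge degree by degree to a linearization.

Conversely, suppose that $u=z+F_2+F_3+\cdots$ linearizes (3.2). Inductively $\mathcal V_jF_j=0$, and so $F_j=0$, for $j<n$. In degree $n$ we get $\mathcal V_nF_n=K_n$. Hence $F=F_n$ is polynomial. ∎

For a non-linearizable equation we fix such a normal form. From now on $k=(k_1,\dots,k_{n-1})$, and the last variable of $F$ is called $\xi$. For $e\in\mathbb R(\xi)^q$, let $F(k,\xi)e(\xi)$ be the result of inserting $e(\xi)$ in the last argument. Define

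$$E=\{e\in\mathbb R(\xi)^q:\ d(\xi)F(k,\xi)e(\xi)\ \text{is polynomial for some polynomial } d\ne0\}.$$

This is a vector space over $\mathbb R(\xi)$.

**Lemma 3.3.** *$E\ne\mathbb R(\xi)^q$. In particular $E=0$ when $q=1$.*

**Proof:** Otherwise $d(\xi)F$ is polynomial for some $d\neq0$. By the symmetry of $F$, so is $d(k_1)F$. The least common denominator of the entries of $F$ then divides both $d(\xi)$ and $d(k_1)$. These polynomials involve disjoint sets of variables, so the denominator is constant. This contradicts (3.2). ∎

**Lemma 3.4.** *Let $K$ have the form (3.2), and let $P\in\mathcal I(\hat K)$. Then $F(k,\xi)\,\Delta_aP_0(\xi)$ is polynomial for every $a\in A$. Hence the columns of each $A\otimes A$-component of $\Delta_aP_0$ lie in $E$.*

**Proof:** We expand $L_{\hat K}P=0$ by degree. Degree $0$ gives

$$\Omega(\xi)P_0(\xi)+P_0(\xi)\Omega(-\xi)^T=0. \tag{3.3}$$

The terms $K_2,\dots,K_{n-1}$ are absent, so degree $n-1$ gives

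$$L_{\hat K_1}P_{n-1}=\hat K_n'P_0+P_0\hat K_n'^\dagger. \tag{3.4}$$

Evaluate the symbol of $P_{n-1}$ on the arguments $a\otimes v_1,\,1\otimes v_2,\dots,1\otimes v_{n-1}$, and call the result $T_a$. It is a polynomial symbol with coefficients in $A\otimes A$. By (2.1), equation (3.4) on these arguments reads

$$\mathcal W_{n-1}T_a=(a\otimes1)X+(1\otimes a)Y,\qquad X=n\,K_n(k,\xi)P_0(\xi),$$

where neither $X$ nor $Y$ depends on $a$. The map $\mathcal W_{n-1}$ is linear over $A\otimes A$. Subtracting $1\otimes a$ times the equation for $a=1$ eliminates $Y$:

$$\mathcal W_{n-1}\bigl(T_a-(1\otimes a)T_1\bigr)=\Delta_aX. \tag{3.5}$$

On the other hand, (3.3) gives
$$\mathcal W_{n-1}(FP_0)=\bigl(F\circ\Omega_k+F\,\Omega(\xi)-\Omega(\sigma+\xi)F\bigr)P_0=(\mathcal V_nF)P_0=K_nP_0 .$$
Here $\sigma=k_1+\dots+k_{n-1}$, and in $F\,\Omega(\xi)$ the matrix acts on the last argument. Since $\mathcal W_{n-1}$ is injective on rational symbols,
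$$n\,F(k,\xi)\,\Delta_aP_0(\xi)=T_a-(1\otimes a)T_1 .$$
The right side is polynomial. ∎

We can now prove the main result.

**Theorem 3.1.** *Let $u_t=K(u)$ be dispersive and have a nondegenerate Hamiltonian structure. Its perturbation equation over $A$ has a nondegenerate Hamiltonian structure if and only if $A$ is Frobenius or $u_t=K(u)$ is linearizable. In the remaining case, $P_0(\xi)$ has corank at least $\dim(A/\mathfrak t)\ge1$ for every $P\in\mathcal I(\hat K)$.*

**Proof:** Let $K=J\,\delta H/\delta u$. If $A$ is Frobenius, take $c$ and $\omega$ from Lemma 2.2. By Theorem 2.1, the operator $cJ(\hat u)$ and the functional $\omega(H(\hat u))$ form a Hamiltonian structure of (1.3). The symbol at zero is $c\otimes J_0$, which is nondegenerate.

Suppose that the equation is linearizable. In the linearizing variables both $J$ and $J_0$ are invariant under $K_1$. Hence $J=J_0$ by Lemma 3.1, and $K_1=J_0\,\delta H_2/\delta z$, where $H_2$ is the quadratic part of the transformed Hamiltonian. By Lemma 2.1 the same change of variables, taken over $A$, turns (1.3) into $\dim A$ uncoupled copies of this linear equation. These are Hamiltonian with the nondegenerate operator $\mathrm{diag}(J_0,\dots,J_0)$. Changing back gives the required structure.

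Now suppose that $A$ is not Frobenius and the equation is not linearizable. Let $P\in\mathcal I(\hat K)$. Bring $K$ to the form (3.2) and make the same change over $A$, which does not affect $P_0$. By Lemma 3.3 there is a nonzero row vector $\ell\in\mathbb R(\xi)^q$ that annihilates $E$. Lemma 3.4 gives $\Delta_a\,\ell P_0=0$ for all $a$. Thus every entry of the row $\ell P_0$ lies in
$$\mathcal C\otimes\mathbb R(\xi)\subset\mathfrak t\otimes A\otimes\mathbb R(\xi).$$
For each $\lambda\in A^*$ vanishing on $\mathfrak t$, the row $\lambda\otimes\ell$ is therefore a left null vector of $P_0$. These vectors form a space of dimension $\dim(A/\mathfrak t)$, which is positive by Lemma 2.2. The operator of a Hamiltonian structure is invariant, so no such structure is nondegenerate. ∎

When $E=0$ we obtain a complete classification, and the nondegeneracy assumption disappears.

**Theorem 3.2.** *Let $u_t=K(u)$ be dispersive and not linearizable. Assume $E=0$, which always holds for a scalar equation. Then for every $A$ the map*

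$$\mathcal C\otimes\mathcal I(K)\to\mathcal I(\hat K),\qquad c\otimes Q\mapsto cQ(\hat u), \tag{3.6}$$

*is an isomorphism. If $A$ is not Frobenius, the perturbation equation has no local Hamiltonian structure, degenerate or not.*

**Proof:** The map is defined by Theorem 2.1. Setting $\hat u=1\otimes u$ shows that it is injective.

Let $P\in\mathcal I(\hat K)$. Lemma 3.4 and $E=0$ give $P_0\in\mathcal C\otimes\mathrm{Mat}_q(\mathbb R[\xi])$. Choose a basis $c_j$ of $A\otimes A$ whose first $s$ members span $\mathcal C$, and write
$$P(1\otimes u)=\sum_jc_jQ^j(u).$$
The fields $1\otimes u$ form an invariant subspace for (1.3). On it (2.1) becomes $\sum_jc_jL_KQ^j=0$, so each $Q^j$ belongs to $\mathcal I(K)$. The operator
$$P-\sum_{j\le s}c_jQ^j(\hat u)$$
is invariant and has zero constant term. It vanishes by Lemma 3.1, which proves surjectivity.

By (3.6), every invariant operator takes values in $\mathfrak t\otimes V$. A Hamiltonian structure would force $\hat K$, and hence its linear part $\Omega(\partial)\hat u$, to take values there. Since $\Omega\neq0$, this requires $\mathfrak t=A$. ∎

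For a scalar dispersive equation every Hamiltonian structure is nondegenerate, by Lemma 3.1. So *the perturbation equation of a scalar dispersive Hamiltonian equation is Hamiltonian if and only if $A$ is Frobenius or the equation is linearizable.*

Linearizability is often easy to exclude. For $q=1$, the map $\mathcal V_n$ is multiplication by a polynomial of degree $\deg\Omega$. Hence the equation is not linearizable if each monomial of its first nonlinear term contains fewer than $\deg\Omega$ derivatives in total. This covers the generalized KdV, Sawada–Kotera, Kaup–Kupershmidt and Zakharov–Kuznetsov equations.

The linearizable alternative also occurs. The equation $u_t=u_{xxx}+3u_xu_{xx}+u_x^3$ becomes $z_t=z_{xxx}$ under $z=e^u-1$, so all its perturbation equations are Hamiltonian.

Finally we translate the criterion into the language of perturbation series. Let $\Gamma\subset\mathbb N^r$ be finite, nonempty, and closed under decreasing any coordinate. The series $\hat u=\sum_{\mathbf i\in\Gamma}\varepsilon^{\mathbf i}\eta_{\mathbf i}$ gives

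$$\eta_{\mathbf i,t}=\frac1{\mathbf i!}\,\partial_\varepsilon^{\mathbf i}K(\hat u)\Big|_{\varepsilon=0},\qquad \mathbf i\in\Gamma. \tag{3.7}$$

**Theorem 3.3.** *Let $K$ be as in Theorem 3.1 and not linearizable. Then (3.7) has a nondegenerate Hamiltonian structure if and only if $\Gamma=\prod_{j=1}^r\{0,\dots,N_j\}$ for some $N_1,\dots,N_r$. If $E=0$, the word "nondegenerate" may be omitted from this conclusion.*

**Proof:** Here $A$ is the quotient of $\mathbb R[\varepsilon_1,\dots,\varepsilon_r]$ by the monomials outside $\Gamma$. The form $\omega(ab)$ is nondegenerate exactly when $\ker\omega$ contains no nonzero ideal. Every nonzero ideal meets the socle $\{a:\varepsilon_ja=0\text{ for all }j\}$, and every line in the socle is an ideal. So $A$ is Frobenius exactly when its socle is one-dimensional.

The socle is spanned by the $\varepsilon^{\mathbf i}$ with $\mathbf i$ maximal in $\Gamma$. There is a single maximal element exactly when $\Gamma$ is a box. Now apply Theorems 3.1 and 3.2. ∎

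The boxes are the iterated perturbations $\mathrm{per}_{N_1}\cdots\mathrm{per}_{N_r}$ of [1]. Under these hypotheses they exhaust the Hamiltonian monomial truncations. Truncation at total degree $N\ge1$ in $r\ge2$ parameters is never one of them.

## 4 Applications to integrable equations

### 4.1 KdV and MKdV hierarchies

The two hierarchies are

$$u_t=K=\Phi^ju_x,\qquad \Phi=\partial^2+4u+2u_x\partial^{-1}\quad\text{or}\quad\Phi=-\tfrac14\partial^2+\partial u\partial^{-1}u,\qquad j\ge1. \tag{4.1}$$

It is well known [17] that each flow is Hamiltonian with the operator $\partial$, and that

$$\Phi'[K]=[K',\Phi]. \tag{4.2}$$

For these equations we can admit non-local operators, and coefficients that are singular at $\hat u=0$.

Write $\Phi=\kappa\partial^2+U+(\text{terms of negative order})$, where $(\kappa,U)$ is $(1,4u)$ or $(-\frac14,u^2)$. Put $m=2j+1$. The operator $K'$ is homogeneous under the usual scaling, so only its leading coefficient has a constant term. Comparing the coefficients of $\partial^m$ and $\partial^{m-1}$ in (4.2) gives

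$$K'=\kappa^j\partial^m+\rho\,\partial^{m-2}+\cdots,\qquad \rho(u)=\tfrac12m\kappa^{j-1}U. \tag{4.3}$$

Let $\Lambda=\partial+\cdots$ be the pseudo-differential square root of $\Phi/\kappa$. By (4.2), the operator $Z=\Lambda'[K]-[K',\Lambda]$ satisfies $Z\Lambda+\Lambda Z=0$. Its leading coefficient must vanish, so $Z=0$. Hence all the operators
$$Q^i=\Lambda^{i-1}\partial=\partial^i+\cdots,\qquad i\in\mathbb Z,$$
are invariant. Their coefficients are differential polynomials.

**Theorem 4.1.** *Let $K$ be one of the flows (4.1), and let $A$ be arbitrary. Let $P$ be a matrix pseudo-differential operator. Assume that each coefficient of $P$ is a smooth function of $x$ and finitely many derivatives of $\hat u$, on a fixed connected open set of the jet space. Then $L_{\hat K}P=0$ if and only if*
$$P=\sum_{i\le N}c_i\,Q^i(\hat u),\qquad c_i\in\mathcal C,$$
*for some integer $N$.*

**Proof:** Such sums are invariant, by the proof of Theorem 2.1(1).

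Conversely, let $P=b_0\partial^N+b_1\partial^{N-1}+\cdots$ be invariant, with coefficients in $A\otimes A$. Since $m$ is odd, $K'^\dagger=-\kappa^j\partial^m-\rho\,\partial^{m-2}+\cdots$. The term $P'[\hat K]$ has order at most $N\le N+m-3$. The coefficient of $\partial^{N+m-1}$ in (2.1) gives $b_{0,x}=0$, so $b_0$ is constant. The coefficient of $\partial^{N+m-2}$ then gives
$$m\kappa^j\,b_{1,x}+\bigl(\rho(\hat u)\otimes1-1\otimes\rho(\hat u)\bigr)b_0=0 .$$

The second term is a polynomial in the undifferentiated components of $\hat u$, and it is a total derivative. Its variational derivative, which is its gradient, therefore vanishes on an open set. So the polynomial is constant. It is zero at $\hat u=0$, and hence zero on all of $A$.

Put $\hat u=1+sa$ and take the term linear in $s$. Since $\rho'(1)\ne0$, we get $\Delta_ab_0=0$. Thus $b_0\in\mathcal C$, and $P-b_0Q^N(\hat u)$ is an invariant operator of lower order. Repeating the argument determines all the $c_i$. ∎

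If $A$ is not Frobenius, all these operators take values in the proper ideal $\mathfrak t$, whereas $\hat K$ does not. This has three consequences.

- There is no Hamiltonian structure with a differential operator on any open set of the jet space.
- There is no invariant symplectic operator with a pseudo-differential inverse.
- There is no invariant non-local Hamiltonian structure $P=\mathcal A\mathcal B^{-1}$ in the sense of De Sole and Kac [19]. Such a structure has differential operators $\mathcal A,\mathcal B$ with $\hat K=\mathcal Ag$ and $\delta H/\delta\hat u=\mathcal Bg$, but $\mathcal A=P\mathcal B$ takes values in $\mathfrak t$.

For (1.1), the ideal $\mathfrak t$ lies in $(\varepsilon_1,\varepsilon_2)$, so the row of $P$ that should produce $u_t$ is zero. In particular

$$u_t=u_{xxx}+6uu_x,\qquad v_t=v_{xxx}+6(uv)_x,\qquad w_t=w_{xxx}+6(uw)_x$$

is not Hamiltonian. Yet by Lemma 2.1 it has a Lax pair, a recursion operator, and infinitely many symmetries and conservation laws. This answers the question recalled in Section 1.

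For the MKdV equation $u_t=-\frac14u_{xxx}+\frac32u^2u_x$, the local operators can be listed completely. Let $Q\in\mathcal I(K)$ and $\zeta=k_1+k_2+\xi$. The part of degree two of $L_KQ=0$ is
$$\tfrac34(k_1+k_2)(k_1+\xi)(k_2+\xi)\,Q_2=\tfrac32\bigl(\zeta Q_0(\xi)-\xi Q_0(\zeta)\bigr).$$
Setting $\xi=-k_1$ gives $k_2Q_0(-k_1)+k_1Q_0(k_2)=0$. Hence $Q_0$ is a multiple of $\xi$, and $\mathcal I(K)=\mathbb R\,\partial$ by Lemma 3.1.

Theorem 3.2 now gives $\mathcal I(\hat K)=\mathcal C\,\partial$. For the $N$-th order perturbation equation of [1], the local invariant operators are therefore exactly $(h_{i+l})_{i,l=0}^N\,\partial$, with constants $h_s$ that vanish for $s<N$.

### 4.2 Nonlinear Schrödinger equation

Consider the system

$$u_{1,t}=u_{1,xx}+2u_1^2u_2,\qquad u_{2,t}=-u_{2,xx}-2u_1u_2^2 . \tag{4.4}$$

It is Hamiltonian with a constant nondegenerate operator. It is dispersive, with $\Omega=\mathrm{diag}(\xi^2,-\xi^2)$ and $n=3$. We have
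$$k_1^2-k_2^2+\xi^2-(k_1+k_2+\xi)^2=-2(k_1+k_2)(k_2+\xi).$$
Let $\mathbf v_1,\mathbf v_2$ be the standard basis of $V$, and let $e=(e_1,e_2)^T$. The first component of $F(\mathbf v_1,\mathbf v_2,e)$ and the second component of $F(\mathbf v_2,\mathbf v_1,e)$ are
$$-\frac{e_1(\xi)}{3(k_1+k_2)(k_2+\xi)}\qquad\text{and}\qquad-\frac{e_2(\xi)}{3(k_1+k_2)(k_2+\xi)} .$$
No nonzero factor $d(\xi)$ removes these poles. So (4.4) is not linearizable, and $E=0$.

The computation is valid over $\mathbb C$. It therefore covers the focusing and defocusing NLS equations, which become (4.4) after a complex linear change of the dependent variables and of $t$. By Theorems 3.1 and 3.2, their perturbation equations have a local Hamiltonian structure exactly when $A$ is Frobenius.

### 4.3 Kadomtsev–Petviashvili equation

The equation

$$u_t=\partial_x^{-1}u_{yy}-u_{xxx}-6uu_x \tag{4.5}$$

is non-local, so we enlarge the class of operators. We allow each $P_n$ to be built from $\hat u$, products, and arbitrary rational functions of $\partial_x,\partial_y$. Then $P_0(\xi)$ is rational, and $P_1(k;\xi)$ has a denominator of the form $d_1(k)\,d_2(\xi)\,d_3(k+\xi)$. Invariance is understood as an identity between symbols.

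**Theorem 4.2.** *The perturbation equation of (4.5) over $A$ has an invariant operator of this class with $\det P_0\not\equiv0$ if and only if $A$ is Frobenius. In that case it is Hamiltonian.*

**Proof:** Equation (4.5) is Hamiltonian with the operator $\partial_x$ and
$$H=\int\bigl(\tfrac12(\partial_x^{-1}u_y)^2+\tfrac12u_x^2-u^3\bigr)\,dx\,dy .$$
For Frobenius $A$, take $c\,\partial_x$ and $\omega(H(\hat u))$ as in Theorem 2.1.

Conversely, let $P$ be invariant. Here $\Omega(\xi)=\xi_y^2/\xi_x-\xi_x^3$, and $\mathcal W_1$ is multiplication by
$$\Omega(k)+\Omega(\xi)-\Omega(k+\xi)=\frac{R_+R_-}{k_x\xi_x(k_x+\xi_x)},\qquad R_\pm=k_y\xi_x-k_x\xi_y\pm i\sqrt3\,k_x\xi_x(k_x+\xi_x).$$
The derivation of (3.5) applies with $n=2$, and gives
$$R_+R_-\bigl(T_a-(1\otimes a)T_1\bigr)=-6k_x\xi_x(k_x+\xi_x)^2\,\Delta_aP_0(\xi).$$

Suppose that a component of $\Delta_aP_0$ is nonzero. Clearing denominators shows that $R_+$ divides a nonzero product of a polynomial in $k$, a polynomial in $\xi$ and a polynomial in $k+\xi$. Now $R_+$ is irreducible, since it has degree one in $k_y$ with coprime coefficients. It must therefore be a polynomial in $k$ alone, in $\xi$ alone, or in $k+\xi$ alone. This is impossible, because $R_+$ is nonzero and vanishes both for $k=0$ and for $\xi=0$.

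Hence $P_0\in\mathcal C\otimes\mathbb R(\xi)$, and its image lies in $\mathfrak t\otimes\mathbb R(\xi)$. If $\det P_0\not\equiv0$, then $\mathfrak t=A$, and $A$ is Frobenius by Lemma 2.2. ∎

## 5 Concluding remarks

Dispersion cannot be omitted from Theorem 3.2. The Hopf equation $u_t=uu_x$ is not linearizable in our sense. Nevertheless its coupling (1.1) has the Hamiltonian form

$$\begin{pmatrix}u\\v\\w\end{pmatrix}_t=\begin{pmatrix}0&u_x&0\\-u_x&2v\partial+v_x&w\partial\\0&\partial w&0\end{pmatrix}\frac{\delta}{\delta(u,v,w)}\int uv\,dx .$$

The operator is the semidirect-product Lie–Poisson operator of one-dimensional gas dynamics [20], with $u$, $v$, $w$ in the roles of entropy, momentum and density.

A Hamiltonian structure lost by truncation can always be recovered by adding equations. Every $A$ is a quotient of the Frobenius algebra $A\oplus A^*$, in which $A^*$ has zero square and $\omega(a,\lambda)=\lambda(1)$. For (1.1) it suffices to add the single equation
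$$z_t=K'(u)[z]+K''(u)[v,w],$$
which completes $\Gamma$ to the box $\{0,1\}^2$ and gives the system $\mathrm{per}_1\mathrm{per}_1$ of [1]. Theorem 3.2 shows that, for non-linearizable scalar dispersive equations, some such enlargement is unavoidable.

The results do not cover operators that depend explicitly on time. Except in Section 4.3, they do not cover coefficients containing non-local quantities such as $\partial^{-1}\hat u$. For systems with $E\neq0$ they do not exclude degenerate Hamiltonian structures. These cases, and the corresponding criterion for dispersionless systems, remain open.
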